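\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\title[Derivations and hairy graph homology]{Derivations of free algebras, mixed tensors, and hairy graph homology: a short proof of Powell's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\kk}{\Bbbk}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\opd}{\mathscr{O}}
\newcommand{\dwb}{\mathsf{dwb}}
\newcommand{\uwb}{\mathsf{uwb}}
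\newcommand{\R}{\mathscr{R}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Mw}{\mathscr{M}^{\circlearrowright}}
\newcommand{\spmon}{\mathcal{S}(\kk)}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tor}{\mathrm{Tor}}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\der}{\mathrm{Der}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fg}{\mathfrak{g}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\opd$ be a non-unital operad over a field of characteristic zero. Powell has shown that the weak stabilization of the homology of the Lie algebra $\der(\opd(V))$, with or without Dotsenko's wheeled term, is dual to a form of hairy graph homology, which is in turn a $\tor$ over a twisted downward walled Brauer category. This paper gives a short proof of that theorem in its full generality.

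The stable representation theory used in the original proof is replaced by the observation that a mixed tensor on $V$ has an explicit traceless lift to $V\oplus V$. The module associated to $\opd$ is obtained from the identity $d^2=0$ in a Chevalley-Eilenberg complex, by varying a bilinear form. The only representation theory required is the classical invariant theory of the general linear groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is a field of characteristic zero, $(-)^\sharp$ denotes vector space duality, and $\opd$ is an operad in $\kk$-vector spaces. No unit, finiteness condition or restriction on arities is assumed. For a finite-dimensional vector space $V$, one has the Lie algebra of derivations $\der(\opd(V))=\opd(V)\otimes V^\sharp$. Dotsenko \cite{Dot} used the divergence of \cite{PowDiv} to enlarge this to a DG Lie algebra, which comes with a projection
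\begin{equation}\label{eqn:projection}
\fg(V):=\der(\opd(V))\oplus s^{-1}|\partial\opd(V)|\ \twoheadrightarrow\ \der(\opd(V)).
\end{equation}
Both sides are functors on $\spmon$, the category of finite-dimensional vector spaces and injections with a chosen retraction. The problem is to describe their homology as $\dim V$ becomes large.

Powell's answer \cite{Pow} uses the mixed tensor functors $T^Q\colon V\mapsto V^{\otimes A}\otimes(V^\sharp)^{\otimes B}$, indexed by pairs of finite sets $Q=(A,B)$. Such pairs are the objects of the downward walled Brauer category $\dwb$, which acts by permuting and contracting tensor factors. The \emph{weak stabilization} of a functor $F$ on $\spmon$ is the $\kk\dwb$-module
\[
Q\mapsto\Hom_{\spmon}(F,T^Q).
\]
Write $\Sigma=\mathsf{FB}\times\mathsf{FB}$ for the groupoid of pairs of finite sets and $\R=(\kk\dwb)_-$ for the linearization of $\dwb$ in which contractions anticommute. An $\R$-module $M$ determines a complex $T\otimes_\Sigma M$ of functors on $\spmon$. It also determines a complex $\G(M)=\kk^{\uwb}\otimes_{\Sigma}M$ of modules over the upward category $\uwb=\dwb^{\mathrm{op}}$. (The definitions are in Section \ref{sect:brauer}.) The general part of the theory is the following, proved here as Theorems \ref{thm:koszul} and \ref{thm:weak}.

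\begin{THM}[{\cite[Theorem 1 and Proposition 2]{Pow}}]\label{THM:general}
There are isomorphisms, natural in the $\R$-module $M$ and in $Q=(A,B)$,
\[
\Hom_{\spmon}\big(H_n(T\otimes_\Sigma M),T^Q\big)\cong H_n\big(\G(M)(Q)\big)^\sharp,
\qquad
H_n\big(\G(M)(Q)\big)\cong\tor^{\R}_{n-|B|}(\kk\Sigma,M)(Q).
\]
\end{THM}

The operad enters through the exterior and symmetric algebras for the Day convolution $\circledcirc$. These give a surjection
\begin{equation}\label{eqn:surjection}
\Mw:=\Lambda^*_\circledcirc\opd\circledcirc S^*_\circledcirc|\partial\opd|\ \twoheadrightarrow\ \M:=\Lambda^*_\circledcirc\opd ,
\end{equation}
for which Theorem \ref{thm:operad} establishes:

\begin{THM}[{\cite[Theorems 3 and 4]{Pow}}]\label{THM:operad}
The map \eqref{eqn:surjection} is naturally a morphism of $\R$-modules. Applying $T\otimes_\Sigma-$ to it gives the morphism of Chevalley-Eilenberg complexes induced by \eqref{eqn:projection}.
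\end{THM}

The complexes $\G(\Mw)$ and $\G(\M)$ are, by definition, the \emph{wheeled hairy flow-graph complex} and the \emph{hairy flow-graph complex} of $\opd$. The main theorem of \cite{Pow} is:

\begin{THM}[{\cite[Theorem 5]{Pow}}]\label{THM:main}
For $n\in\nat$, there is a commutative diagram, natural in $\opd$ and in $Q=(A,B)\in\dwb$,
\[
\xymatrix{
\Hom_{\spmon}\big(H_n^\CE(\der(\opd(-))),T^Q\big)\ar[r]\ar[d]_\cong
&\Hom_{\spmon}\big(H_n^\CE(\fg(-)),T^Q\big)\ar[d]^\cong\\
H_n\big(\G(\M)(Q)\big)^\sharp\ar[r]&H_n\big(\G(\Mw)(Q)\big)^\sharp ,
}
\]
with rows induced by \eqref{eqn:projection} and \eqref{eqn:surjection}. The map $H_n(\G(\Mw)(Q))\to H_n(\G(\M)(Q))$ identifies naturally with
\[
\tor^\R_{n-|B|}(\kk\Sigma,\Mw)(Q)\longrightarrow\tor^\R_{n-|B|}(\kk\Sigma,\M)(Q).
\]
\end{THM}

The statements and the objects in them are Powell's; the contribution of this paper is the proof. The argument in \cite{Pow} has three substantial inputs, which are treated here as follows.

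The deepest is the injectivity of $T^Q$ among algebraic functors. In \cite{Pow}, this is obtained by localizing away from torsion functors, identifying the quotient with a category of representations of $\GL_\infty$, and applying the structure theory of Sam and Snowden \cite[Section 3]{SS}. For $\mathfrak{sl}(\infty)$-modules, injectivity is due to Dan-Cohen, Penkov and Serganova \cite[Proposition 4.5]{DPS}. They split a mixed tensor module off a suitable part of the dual of another, this part being injective by a result of \cite{PS}. I borrow from them the idea of viewing a map into $T^Q$ as a bilinear form. However, no splitting or auxiliary category is needed: it is enough to test the form on tensors built from the vectors $(v,v)$ and covectors $(\xi,-\xi)$ of $V\oplus V$. The resulting proof (Proposition \ref{prop:extension}) works directly with functors on $\spmon$, over any $\kk$ and without a finite length hypothesis. It also computes the morphisms between mixed tensor functors.

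The second input is the module structure of Theorem \ref{THM:operad}. In \cite{Pow}, this is constructed by checking six configurations of graphs and then twisting by signs; the comparison with the Chevalley-Eilenberg complex is a separate step. Here the comparison comes first, and the module relations follow from $d^2=0$ for a bilinear form of rank two (Lemma \ref{lem:criterion}). This is a polarization argument, in the spirit of the Schur-Weyl dictionary for twisted commutative algebras \cite{SStca}.

The third is the Koszul property, for which \cite{Pow} cites \cite[Theorem 5.5]{DPS}. Powell points out that a direct proof is possible, referring to his treatment of the unwalled case in \cite{PowCyc}. A direct proof is included in Section \ref{sect:koszul}, with no claim of novelty.

\begin{rem*}
Beyond standard homological algebra, the proof uses only the two classical facts stated in Section \ref{subsect:forms}. No result of \cite{Pow}, \cite{SS} or \cite{DPS} is assumed. The description of $\ext$ and the spectral sequences of \cite[Theorems 1 and 6]{Pow} also follow, and are included. The comparison in \cite{Pow} with Dotsenko's earlier calculation of stable $\mathfrak{gl}(V)$-invariants \cite{Dot} is not part of Theorem \ref{THM:main} and is not revisited.
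\end{rem*}

\tableofcontents

\section{The walled Brauer categories}\label{sect:brauer}

This section fixes notation and introduces one construction, of which the complexes in Theorem \ref{THM:general} are instances.

\subsection{Contractions}

\begin{nota}
For an object $P=(X,Y)$ of $\Sigma$, set $|P|:=|Y|$. An \emph{edge} of $P$ is an element $e=(x,y)$ of $X\times Y$, and a \emph{matching} is a set $E$ of pairwise disjoint edges. Removing their endpoints leaves an object $P-E$. Write $\det E$ for the top exterior power of $\kk E$.
\end{nota}

\begin{defn}
A morphism $f\in\dwb(P,Q)$ is a matching $E_f$ of $P$ together with an isomorphism $\sigma_f\colon P-E_f\to Q$. Composites have $E_{gf}=\sigma_f^{-1}(E_g)\amalg E_f$, with the evident isomorphism. The $\kk$-linear category $\R$ has the same objects and
\[
\R(P,Q):=\bigoplus_{f\in\dwb(P,Q)}\det E_f,\qquad \omega_g\circ\omega_f:=\sigma_f^{-1}(\omega_g)\wedge\omega_f .
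\]
In either category, $c_e\colon P\to P-e$ denotes the morphism given by the edge $e$ and the identity of $P-e$. We regard $\kk\Sigma$ as the quotient of $\R$ by the morphisms with $E_f\neq\emptyset$.
\end{defn}

A \emph{$\Sigma$-module with contractions} is a functor $M$ from $\Sigma$ to vector spaces, together with maps $c_e\colon M(P)\to M(P-e)$ that are natural for isomorphisms. An $\R$-module is the same thing as a $\Sigma$-module with contractions in which
\begin{equation}\label{eqn:anticommute}
c_ec_{e'}+c_{e'}c_e=0\quad\text{for disjoint edges }e,e'.
\end{equation}
Indeed, \eqref{eqn:anticommute} allows $e_1\wedge\dots\wedge e_r\in\det E_f$ to act by $\sigma_fc_{e_1}\cdots c_{e_r}$, and naturality shows that this respects composition. In the same way, a $\kk\dwb$-module is given by contractions that commute.

\begin{exam}\label{exam:modules}
We use two families of $\kk\dwb$-modules.
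\begin{enumerate}
\item For a bilinear form $\beta\colon U\times W\to\kk$, let $T_\beta(X,Y):=U^{\otimes X}\otimes W^{\otimes Y}$, where $c_{(x,y)}$ applies $\beta$ to the factors $x$ and $y$. When $\beta$ is the evaluation form on $V\times V^\sharp$, we write this module as $T(V)\colon P\mapsto T^P(V)$.
\item Let $I_Q(P):=(\kk\dwb(P,Q))^\sharp$, with the dual basis $\{\delta_f\}$. Then $c_e\delta_f=\delta_g$ if $f=gc_e$, and $c_e\delta_f=0$ if $e\notin E_f$. This module is functorial in $Q\in\uwb$.
\end{enumerate}
\end{exam}

\subsection{Koszul complexes}

\begin{defn}
For $\Sigma$-modules with contractions $L$ and $M$, set
\begin{equation}\label{eqn:complex}
L\otimes_\Sigma M:=\bigoplus_{P}\big(L(P)\otimes M(P)\big)_{\aut(P)},
\qquad d[l\otimes m]:=\sum_{e}[c_el\otimes c_em].
\end{equation}
Here $P$ runs over isomorphism classes, the summand $P$ has degree $|P|$, and $e$ runs over the edges of $P$.
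\end{defn}

If $L$ is a $\kk\dwb$-module and $M$ an $\R$-module, the terms of $d^2$ indexed by $(e,e')$ and $(e',e)$ cancel, so this is a chain complex. In the notation of \cite{Pow}, it is $L\otimes_{\kk\uwb}\mathscr{K}\otimes_{\R}M$. Besides $T(V)\otimes_\Sigma M$, we consider the complexes of $\kk\uwb$-modules
\[
\G(M)(Q):=I_Q\otimes_\Sigma M,\qquad K(M)(Q):=\kk\dwb(Q,-)\otimes_\Sigma M .
\]
The second is needed only for the statements about $\ext$.

\begin{lem}\label{lem:criterion}
Let $M$ be a $\Sigma$-module with contractions. If $d^2=0$ on $T_\beta\otimes_\Sigma M$ for every bilinear form $\beta$, then $M$ is an $\R$-module.
\end{lem}

\begin{proof}
Let $e,e'$ be disjoint edges of $P=(X,Y)$. Take $U=\kk X$ and $W=\kk Y$, with $\beta(x,y)$ equal to $1$ for $(x,y)\in\{e,e'\}$ and to $0$ otherwise. For $P'\subseteq P$, let $t_{P'}\in T_\beta(P')$ be the tensor having in each position the basis vector that labels that position. For $m\in M(P)$,
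\[
0=d^2[t_P\otimes m]=\big[t_{P-\{e,e'\}}\otimes(c_ec_{e'}+c_{e'}c_e)m\big].
\]
The group $\aut(P')$ permutes the standard basis of $T_\beta(P')$, and $t_{P'}$ has trivial stabilizer. Hence $m'\mapsto[t_{P'}\otimes m']$ is injective on $M(P')$, which gives \eqref{eqn:anticommute}.
\end{proof}

\section{The Koszul property}\label{sect:koszul}

The aim of this section is to identify the homology of $\G(M)$ and $K(M)$. This rests on an elementary fact: for a non-empty finite set $E$, multiplication by $\epsilon_E:=\sum_{e\in E}e$, on either side, makes $\Lambda^*(\kk E)$ an acyclic complex. (Extend $\epsilon_E$ to a basis.)

\begin{thm}\label{thm:koszul}
There are isomorphisms, natural in the $\R$-module $M$,
\begin{align*}
H_n(\G(M)(Q))&\cong\tor^\R_{n-|Q|}(\kk\Sigma(-,Q),M)=:\tor^\R_{n-|Q|}(\kk\Sigma,M)(Q),\\
H_n(K(M)(Q))&\cong\ext_\R^{|Q|-n}(\kk\Sigma(Q,-),M)=:\ext_\R^{|Q|-n}(\kk\Sigma,M)(Q).
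\end{align*}
\end{thm}

\begin{proof}
Consider the complex of right $\R$-modules $\PP_Q\colon N\mapsto I_Q\otimes_\Sigma\R(N,-)$, which vanishes in degrees below $|Q|$. Its terms are sums of modules $(I_Q(P)\otimes\R(-,P))_{\aut(P)}$, which are projective by averaging over $\aut(P)$. By Yoneda's lemma, $\PP_Q\otimes_\R M=\G(M)(Q)$.

Up to a unique isomorphism of $P$, a composable pair $N\to P\to Q$ in $\dwb$ is specified by its composite $f$ and by the subset $E\subseteq E_f$ of edges contracted by the first morphism. This pair contributes $\det E$ to $\PP_Q(N)$, and \eqref{eqn:complex} adjoins one further edge of $E_f$ to $E$ in all possible ways. Thus
\[
\PP_Q(N)=\bigoplus_{f\in\dwb(N,Q)}\Lambda^*(\kk E_f),\qquad d=\epsilon_{E_f}\wedge- .
\]
Only the summands with $E_f=\emptyset$ have homology; they give $\kk\Sigma(N,Q)$, in degree $|Q|$. So $\PP_Q$ is a projective resolution of $\kk\Sigma(-,Q)$, shifted by $|Q|$. This proves the first isomorphism.

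For the second, let $\PP^Q:=\bigoplus_E\R(Q-E,-)$, where $E$ runs over the matchings of $Q$ and has degree $|E|$. On the summand $E$, the differential is $\omega\mapsto\sum_{e\in E}\omega\circ c_e$. As above,
\[
\PP^Q(N)=\bigoplus_{f\in\dwb(Q,N)}\Lambda^*(\kk E_f),\qquad d=-\wedge\epsilon_{E_f},
\]
so $\PP^Q$ is a projective resolution of $\kk\Sigma(Q,-)$. Finally, $\Hom_\R(\PP^Q,M)=\bigoplus_EM(Q-E)=K(M)(Q)$, compatibly with the differentials, and the summand $E$ has degree $|Q|-|E|$ in $K(M)(Q)$.
\end{proof}

\begin{rem}\label{rem:yoneda}
These isomorphisms identify the action of $\kk\uwb$ with the cap and Yoneda products. Indeed, $h\in\uwb(Q,Q')$ acts on $\G(M)$ through a chain map $\PP_Q\to\PP_{Q'}$. The complex $\Hom(\PP_Q,\kk\Sigma(-,Q'))=I_Q(Q')^\sharp=\kk\uwb(Q,Q')$ lies in a single degree, so it equals $\ext^*(\kk\Sigma(-,Q),\kk\Sigma(-,Q'))$. Under this identification, the chain map represents $h$ itself. The same argument applies to $K(M)$, using $\Hom_\R(\PP^{Q'},\kk\Sigma(Q,-))=\kk\uwb(Q,Q')$.
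\end{rem}

\section{Functors on $\spmon$ and mixed tensor functors}\label{sect:tensors}

This section contains the main step. Maps from a subfunctor into $T^Q$ are extended, first when $T^Q$ is the constant functor $\kk$ and then in general.

A morphism $V\to V'$ of $\spmon$ is a pair of linear maps $i\colon V\to V'$ and $p\colon V'\to V$ with $pi=\id$. The maps $i$ and $p^\sharp$ preserve the evaluation form, so each $T^P$ is a functor on $\spmon$ and each $f\in\dwb(P,Q)$ gives a natural transformation $T^P\to T^Q$.

\subsection{Natural forms}\label{subsect:forms}

A matching of $P$ that uses every element defines a \emph{complete contraction} $T^P\to\kk$. We use the following classical results (see \cite{KP} or \cite{Pro}).
\begin{enumerate}
\item[(R)] \emph{Complete reducibility.} Each $T^P(V)$ is a semisimple $\GL(V)$-module.
\item[(F)] \emph{The first fundamental theorem.} The complete contractions span the $\GL(V)$-invariant linear forms on $T^P(V)$. They are linearly independent if $\dim V\geq|P|$.
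\end{enumerate}

\begin{lem}\label{lem:forms}
\
\begin{enumerate}
\item The complete contractions are a basis of $\Hom_{\spmon}(T^P,\kk)$.
\item If $F$ is a subfunctor of a direct sum $C$ of mixed tensor functors, every natural transformation $F\to\kk$ extends to $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Each morphism $\kk^m\to\kk^n$ of $\spmon$ is the standard one followed by an element of $\GL_n(\kk)$. Hence a natural transformation $F\to\kk$ is a compatible sequence of invariant forms on the spaces $F(\kk^n)$:
\[
\Hom_{\spmon}(F,\kk)=\Big(\varinjlim_n F(\kk^n)_{\GL_n(\kk)}\Big)^\sharp .
\]
For $F=T^P$, (F) gives the first statement. For the second, (R) shows that $F(\kk^n)$ is a direct summand of $C(\kk^n)$, so the map on coinvariants is injective. It remains injective on the direct limit, and its dual is therefore surjective.
\end{proof}

\subsection{Extending maps to mixed tensors}

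For $Q=(A,B)$, put $Q^\vee:=(B,A)$. Contracting factors with the same label gives a natural perfect pairing $\langle-,-\rangle\colon T^Q\otimes T^{Q^\vee}\to\kk$.

Let $j\colon V\to V\oplus V$ be the morphism of $\spmon$ given by the first summand; it acts by $v\mapsto(v,0)$ and $\xi\mapsto(\xi,0)$. For $t\in T^{Q^\vee}(V)$, let $\tilde t\in T^{Q^\vee}(V\oplus V)$ be obtained by applying
\[
v\mapsto(v,v),\qquad\xi\mapsto(\xi,-\xi)
\]
to the tensor factors. Since $(\xi,-\xi)$ vanishes on $(v,v)$, we have
\begin{equation}\label{eqn:double}
c_e\tilde t=0\ \text{ for every edge $e$ of $Q^\vee$},\qquad\text{while}\qquad\langle jz,\tilde t\rangle=\langle z,t\rangle\ \text{ for }z\in T^Q(V).
\end{equation}

\begin{prop}\label{prop:extension}
\
\begin{enumerate}
\item If $F$ is a subfunctor of a direct sum $C$ of mixed tensor functors, every natural transformation $\eta\colon F\to T^Q$ extends to $C$.
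\item The map $\kk\dwb(P,Q)\to\Hom_{\spmon}(T^P,T^Q)$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Write $C=\bigoplus_iT^{P_i}$. By Lemma \ref{lem:forms}, the form $z\otimes t\mapsto\langle\eta z,t\rangle$ on $F\otimes T^{Q^\vee}$ extends to a natural form $\phi$ on $C\otimes T^{Q^\vee}=\bigoplus_iT^{P_i\amalg Q^\vee}$, and on each summand $\phi$ is a linear combination of complete contractions. A complete contraction of $P_i\amalg Q^\vee$ either uses an edge of $Q^\vee$, or is $z\otimes t\mapsto\langle fz,t\rangle$ for a unique $f\in\dwb(P_i,Q)$. Discard those of the first kind. The remaining ones define $\theta\colon C\to T^Q$, given on $T^{P_i}$ by an element of $\kk\dwb(P_i,Q)$.

Take $z\in F(V)$ and $t\in T^{Q^\vee}(V)$. By \eqref{eqn:double}, the discarded terms vanish on $jz\otimes\tilde t$. Using \eqref{eqn:double} again, with the naturality of $\eta$ and $\theta$,
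\[
\langle\eta z,t\rangle=\langle\eta jz,\tilde t\rangle=\phi(jz\otimes\tilde t)=\langle\theta jz,\tilde t\rangle=\langle\theta z,t\rangle .
\]
The pairing is perfect, so $\theta$ extends $\eta$. This proves (1).

The case $F=C=T^P$ gives surjectivity in (2). Injectivity holds because distinct morphisms $f$ give distinct complete contractions of $P\amalg Q^\vee$, and these are linearly independent.
\end{proof}

\subsection{Weak stabilization of the homology}

\begin{thm}\label{thm:weak}
There are isomorphisms, natural in the $\R$-module $M$ and in $Q\in\dwb$,
\[
\Hom_{\spmon}(T\otimes_\Sigma M,T^Q)\cong\G(M)(Q)^\sharp,
\qquad
\Hom_{\spmon}\big(H_n(T\otimes_\Sigma M),T^Q\big)\cong H_n\big(\G(M)(Q)\big)^\sharp ,
\]
the first being an isomorphism of cochain complexes.
\end{thm}

\begin{proof}
Put $C:=T\otimes_\Sigma M$. By Proposition \ref{prop:extension}(2), $\Hom_{\spmon}(T^P,T^Q)=I_Q(P)^\sharp$, naturally in $P,Q\in\dwb$. Hence a natural transformation $(T^P\otimes M(P))_{\aut(P)}\to T^Q$ is the same as an invariant form $\lambda$ on $I_Q(P)\otimes M(P)$. Explicitly, $\lambda$ corresponds to
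\[
[t\otimes m]\mapsto\sum_{f\in\dwb(P,Q)}\lambda[\delta_f\otimes m]\,f(t).
\]
Both differentials are given by \eqref{eqn:complex}, so naturality with respect to the morphisms $c_e$ shows that they correspond. This is the first isomorphism.

By averaging, each $C_n$ embeds in a direct sum of mixed tensor functors. Thus Proposition \ref{prop:extension}(1) extends any map to $T^Q$ from the cycles $Z_n$, or from the boundaries $B_n$, to all of $C_n$. Consider the restriction map
\[
H^n\big(\Hom_{\spmon}(C,T^Q)\big)\longrightarrow\Hom_{\spmon}(Z_n/B_n,T^Q).
\]
It is surjective, since a map on $Z_n$ that kills $B_n$ extends to a cocycle on $C_n$. It is injective, since a cocycle that kills $Z_n$ factors through $d\colon C_n\to B_{n-1}$, and extending from $B_{n-1}$ to $C_{n-1}$ exhibits it as a coboundary. As $(-)^\sharp$ is exact, the second isomorphism follows from the first.
\end{proof}

\section{Operads and $\R$-modules}\label{sect:operads}

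The goal here is Theorem \ref{THM:operad}. To be able to apply Lemma \ref{lem:criterion}, we construct the DG Lie algebra for an arbitrary bilinear form. The computations are the usual ones for $V\times V^\sharp$ (compare \cite{PowDiv,Dot}).

\subsection{Algebraic structures associated to a bilinear form}

The operad $\opd$ consists of spaces $\opd(S)$, functorial for bijections of finite sets $S$, with equivariant partial compositions $\circ_x$ satisfying the sequential and parallel associativity axioms. The spaces $\partial\opd(S):=\opd(S\amalg\{*\})$ have the associative product $\circ_*$. The quotient by commutators is $|\partial\opd|$, denoted $|\delta_{1,1}\opd|$ in \cite{Pow}. For a vector space $U$, the associated Schur functors are $\opd(U)$, the associative algebra $\partial\opd(U)$, and its commutator quotient $|\partial\opd(U)|$.

Given $\beta\colon U\times W\to\kk$, set $\fd:=\opd(U)\otimes W$ and $\fw:=|\partial\opd(U)|$. For $D=a\otimes w\in\fd$ and $h=\mu(u_1,\dots,u_k)$, define
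\[
Dh:=\sum_i\beta(u_i,w)\,\mu(u_1,\dots,a,\dots,u_k),\qquad
\partial_wh:=\sum_i\beta(u_i,w)\,\mu(u_1,\dots,*,\dots,u_k),
\]
the substitution being in the $i$th input. The first formula is used for $h$ in $\opd(U)$ or $\partial\opd(U)$, the second for $h$ in $\opd(U)$. With $D'=a'\otimes w'$, put
\[
D\triangleright D':=(Da')\otimes w',\qquad[D,D']:=D\triangleright D'-D'\triangleright D,\qquad\dv D:=|\partial_wa| .
\]

\begin{lem}\label{lem:lie}
The space $\fd$ is a Lie algebra, $\fw$ is a $\fd$-module, and $\dv[D,D']=D\,\dv D'-D'\,\dv D$.
\end{lem}

\begin{proof}
By sequential associativity, $D(D'h)-(D\triangleright D')h$ is the sum of the terms in which $a$ and $a'$ enter two different inputs of $\mu$. By parallel associativity, this is symmetric in $D$ and $D'$. Hence $[D,D']h=D(D'h)-D'(Dh)$. For $h\in\opd(U)$, this is the pre-Lie identity for $\triangleright$, which implies the Jacobi identity. For $h\in\partial\opd(U)$, it says that $\fd$ acts on this algebra. The action is by derivations, so it passes to $\fw$.

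Separating terms according to whether $*$ occupies an input of $a'$ or of $a$ gives
\[
\partial_{w'}(Da')=D(\partial_{w'}a')+(\partial_wa')\circ_*(\partial_{w'}a).
\]
The class of the last term in $\fw$ is symmetric in $D$ and $D'$. Antisymmetrizing proves the formula for $\dv$.
\end{proof}

Thus $\fd\oplus s^{-1}\fw$ is a DG Lie algebra, with the semidirect product bracket and with differential given by $\dv$. For the evaluation form on $V\times V^\sharp$, it is $\fg(V)$, and $\fd=\der(\opd(V))$. Its Chevalley-Eilenberg complex is $\Lambda^*\fd\otimes S^*\fw$, graded by exterior degree. This is the usual complex of $\fd$ with coefficients in $S^*\fw$, for the action $D\colon b\mapsto Db+(\dv D)b$, which is an action by Lemma \ref{lem:lie}. In particular $d^2=0$.

Expanding each bracket in terms of $\triangleright$, the differential is
\begin{equation}\label{eqn:CE}
d(D_1\wedge\dots\wedge D_n\otimes b)=\sum_{i=1}^n(-1)^{i-1}(D_i+\dv D_i)\big(D_1\wedge\dots\widehat{D_i}\dots\wedge D_n\otimes b\big).
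\end{equation}
Here $\dv D_i$ acts by multiplication, and $D_i$ acts as the degree zero derivation of $\Lambda^*\fd\otimes S^*\fw$ given by $D_i\triangleright-$ on $\fd$ and by the module structure on $\fw$.

\subsection{The $\R$-module structure}

Regard $\opd$ as a $\Sigma$-module supported on pairs $(X,\{y\})$, whose elements are \emph{corollas} with inputs $X$ and output $y$. Regard $|\partial\opd|$ as supported on pairs $(X,\emptyset)$, whose elements are \emph{wheels}. The Day convolution is
\[
(M\circledcirc N)(P)=\bigoplus_{P=P_1\amalg P_2}M(P_1)\otimes N(P_2).
\]
Hence $\Mw(X,Y)$ is spanned by monomials $\mu_1\wedge\dots\wedge\mu_n\otimes\nu_1\cdots\nu_l$, antisymmetric in the corollas $\mu_i$ and symmetric in the wheels $\nu_j$. Each element of $X$ labels exactly one input, and each element of $Y$ exactly one output. The surjection $\Mw\to\M$ kills the monomials that contain a wheel.

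\begin{defn}\label{defn:contract}
Let $e=(x,y)$. Write a monomial, up to sign, as $\mu\wedge\rho$, where $\mu$ is the corolla with output $y$, and set
\[
c_e(\mu\wedge\rho):=
\begin{cases}
\rho\circ_x\mu&\text{if $x$ is an input of a factor of $\rho$,}\\
\rho\cdot|\mu|_x&\text{if $x$ is an input of $\mu$.}
\end{cases}
\]
In the first case, $\mu$ is composed into that factor. In the second, $|\mu|_x$ is the wheel obtained by renaming $x$ as $*$.
\end{defn}

Composition at an input other than $*$ preserves the span of commutators, so $c_e$ is well defined. It is natural for isomorphisms. It never removes a wheel, so it passes to the quotient $\M$.

\begin{rem}
These are the contractions of \cite{Pow}. There, the same operations are defined without signs on $S^*_\circledcirc(\opd\oplus|\partial\opd|)$, and the value on $(X,Y)$ is then tensored with $\det Y$. The correspondence is $\mu_1\wedge\dots\wedge\mu_n\leftrightarrow\mu_1\cdots\mu_n\otimes y_1\wedge\dots\wedge y_n$, where $y_i$ is the output of $\mu_i$. We remove $y$ from the left of this wedge. Removing it from the right gives an isomorphic module, by rescaling degree $n$ by $(-1)^{n(n-1)/2}$.
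\end{rem}

\begin{thm}\label{thm:operad}
Definition \ref{defn:contract} makes $\Mw\to\M$ a morphism of $\R$-modules, natural in $\opd$. Its image under $T\otimes_\Sigma-$ is naturally isomorphic to the morphism of complexes of functors on $\spmon$
\[
C^\CE_*(\fg(-))\longrightarrow C_*^\CE(\der(\opd(-))).
\]
\end{thm}

\begin{proof}
Fix $\beta$. Pairs equipped with a decomposition $P_1\amalg P_2$ form a groupoid equivalent to $\Sigma\times\Sigma$, and $T_\beta(P_1\amalg P_2)=T_\beta(P_1)\otimes T_\beta(P_2)$. So $T_\beta\otimes_\Sigma-$ takes $\circledcirc$ to $\otimes$, compatibly with the symmetries. It also commutes with colimits, and sends $\opd$ to $\fd$ and $|\partial\opd|$ to $\fw$. This gives an isomorphism of graded vector spaces
\[
T_\beta\otimes_\Sigma\Mw\cong\Lambda^*\fd\otimes S^*\fw ,
\]
which places the vectors of $U$ on the inputs of a monomial and those of $W$ on its outputs.

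Suppose that the corolla $\mu_i$, with output $y_i$, becomes $D_i$. In \eqref{eqn:complex}, collect the terms indexed by the edges $(x,y_i)$. Moving $\mu_i$ to the front gives the sign $(-1)^{i-1}$. The inputs $x$ of the other factors then contribute the action of $D_i$, and the inputs of $\mu_i$ contribute multiplication by $\dv D_i$. This is the $i$th term of \eqref{eqn:CE}, so the isomorphism respects $d$.

It follows that $d^2=0$ for every $\beta$. By Lemma \ref{lem:criterion}, $\Mw$ is an $\R$-module, hence so is its quotient $\M$. Killing the wheels corresponds to the augmentation $S^*\fw\to\kk$, which is the map induced by $\fd\oplus s^{-1}\fw\to\fd$. All these constructions are natural in $\opd$ and for maps preserving $\beta$. Taking $\beta$ to be the evaluation form completes the proof.
\end{proof}

\section{From Lie algebra homology to hairy graph homology}\label{sect:main}

It remains to combine the results of the preceding sections.

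\subsection{Weak stabilization}

\begin{proof}[Proof of Theorem \ref{THM:main}]
By Theorem \ref{thm:operad}, the map $H_n^\CE(\fg(-))\to H_n^\CE(\der(\opd(-)))$ is obtained by applying $H_n(T\otimes_\Sigma-)$ to the morphism of $\R$-modules $\Mw\to\M$. Theorem \ref{thm:weak}, applied to this morphism, gives the commutative diagram. Theorem \ref{thm:koszul} gives the identification with $\tor$, which respects the action of $\kk\uwb$ by Remark \ref{rem:yoneda}.
\end{proof}

\begin{rem}
A generator $[\delta_f\otimes m]$ of $\G(\Mw)(Q)$, with $m$ a monomial, can be read as a graph. Its vertices are the corollas and wheels of $m$, its edges are the elements of $E_f$, and $\sigma_f$ labels its hairs by $Q$. By Example \ref{exam:modules}(2), the differential is the signed sum of the contractions of these edges.
\end{rem}

\subsection{Unstable homology}

The following recovers \cite[Theorem 6]{Pow}, by the same universal coefficients argument and with the gradings made explicit.

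\begin{cor}
For an $\R$-module $M$, let $\mathcal{E}_q(M)$ be the $\kk\uwb$-module $Q\mapsto\ext_\R^{|Q|-q}(\kk\Sigma,M)(Q)$. There is a first quadrant spectral sequence, natural in $M$ and in $V\in\spmon$,
\[
E^2_{p,q}=\tor_p^{\kk\uwb}\big(T(V),\mathcal{E}_q(M)\big)\ \Longrightarrow\ H_{p+q}\big(T(V)\otimes_\Sigma M\big).
\]
For $M=\Mw$ and $M=\M$, the abutments are $H_*^\CE(\fg(V))$ and $H_*^\CE(\der(\opd(V)))$ respectively. The map \eqref{eqn:surjection} induces a morphism between these two spectral sequences, and hence between their edge homomorphisms.
\end{cor}

\begin{proof}
The complex $K(M)$ is non-negatively graded. Its terms are sums of modules $(\kk\uwb(P,-)\otimes M(P))_{\aut(P)}$, so are projective. By Yoneda's lemma, $T(V)\otimes_{\kk\uwb}K(M)=T(V)\otimes_\Sigma M$, and $H_q(K(M))=\mathcal{E}_q(M)$ by Theorem \ref{thm:koszul}. For a bounded below complex $K$ of projective modules and a right module $L$, there is the natural K\"unneth spectral sequence $\tor_p(L,H_qK)\Rightarrow H_{p+q}(L\otimes K)$ \cite[Theorem 5.6.4]{Wei}. Apply this with $L=T(V)$, and use Theorem \ref{thm:operad} to identify the abutments.
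\end{proof}

\begin{thebibliography}{Pow25b}

\bibitem[DPS16]{DPS}
E.~Dan-Cohen, I.~Penkov, and V.~Serganova, \emph{A Koszul category of representations of finitary Lie algebras}, Adv. Math. \textbf{289} (2016), 250--278.

\bibitem[Dot23]{Dot}
V.~Dotsenko, \emph{Stable homology of Lie algebras of derivations and homotopy invariants of wheeled operads}, arXiv:2311.18594.

\bibitem[KP96]{KP}
H.~Kraft and C.~Procesi, \emph{Classical invariant theory, a primer}, lecture notes, 1996.

\bibitem[PS11]{PS}
I.~Penkov and V.~Serganova, \emph{Categories of integrable $sl(\infty)$-, $o(\infty)$-, $sp(\infty)$-modules}, Representation theory and mathematical physics, Contemp. Math. \textbf{557}, Amer. Math. Soc., 2011, 335--357.

\bibitem[Pow25a]{Pow}
G.~Powell, \emph{Operads, modules over walled Brauer categories, and Koszul complexes}, arXiv:2512.20274.

\bibitem[Pow25b]{PowCyc}
G.~Powell, \emph{Cyclic operads, Koszul complexes, and hairy graph complexes}, arXiv:2512.20256.

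\bibitem[Pow25c]{PowDiv}
G.~Powell, \emph{On derivations of free algebras over operads and the generalized divergence}, J. Pure Appl. Algebra \textbf{229} (2025).

\bibitem[Pro07]{Pro}
C.~Procesi, \emph{Lie groups: an approach through invariants and representations}, Universitext, Springer, 2007.

\bibitem[SS12]{SStca}
S.~V. Sam and A.~Snowden, \emph{Introduction to twisted commutative algebras}, arXiv:1209.5122.

\bibitem[SS15]{SS}
S.~V. Sam and A.~Snowden, \emph{Stability patterns in representation theory}, Forum Math. Sigma \textbf{3} (2015), e11.

\bibitem[Wei94]{Wei}
C.~A. Weibel, \emph{An introduction to homological algebra}, Cambridge Studies in Advanced Mathematics \textbf{38}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
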